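# An elementary proof of the oracle inequalities for von Neumann entropy penalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Koltchinskii's oracle inequalities for entropy-penalized least squares over density matrices, for both bounded and subgaussian designs. The original proof uses the concentration inequalities of Talagrand and Adamczak, peeling, Mendelson's theorem on quadratic processes, and the majorizing measure theorem. We use none of these. Apart from elementary facts, the only result we quote is the Golden–Thompson inequality, and it is needed only for bounded designs. The resulting bounds are slightly stronger than the original ones.

## 1. The theorem

### Setting

Let $\mathcal S$ be the set of positive semidefinite Hermitian $m\times m$ matrices of trace one. For Hermitian matrices put $\langle A,B\rangle=\operatorname{tr}(AB)$. The nuclear, Frobenius and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_{op}$.

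For an unknown $\rho\in\mathcal S$ we observe $X_j$ and
$$Y_j=\langle\rho,X_j\rangle+\xi_j,\qquad j=1,\dots,n.$$
The pairs $(X_j,\xi_j)$ are independent copies of $(X,\xi)$. The Hermitian matrix $X$ has law $\Pi$. The noise $\xi$ is independent of $X$, with mean $0$ and variance $\sigma^2$. For $\varepsilon\ge0$, the estimator is
$$\hat\rho\in\operatorname*{argmin}_{R\in\mathcal S}\Big[\frac1n\sum_j(Y_j-\langle R,X_j\rangle)^2+\varepsilon\operatorname{tr}(R\log R)\Big].$$

Write $\langle A,B\rangle_\Pi=\mathbb E\langle A,X\rangle\langle B,X\rangle$, with seminorm $\|\cdot\|_\Pi$. The symmetrized relative entropy and the alignment coefficient are
$$K(R;S)=\langle R-S,\log R-\log S\rangle,\qquad a(W)=\sup\{\langle W,A\rangle:\operatorname{tr}A=0,\ \|A\|_\Pi\le1\}.$$
Given an oracle $S\in\mathcal S$ and a subspace $L\subset\mathbb C^m$ of dimension $r$, let $P$ be the orthogonal projection onto $L^\perp$, and put
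$$\kappa=\|PSP\|_1,\qquad \beta(L)=\sup_{\|A\|_\Pi\le1}\|A-PAP\|_\Pi .$$

We treat the two settings of [K].

**(B) Bounded design.** Assume $\|X\|_{op}\le U$ and $\mathbb E\,\xi^2e^{|\xi|/c}\le3\sigma^2$. Put
$$\nu^2=\|\mathbb EX^2\|_{op},\qquad \sigma_\otimes^2=\|\mathbb E(X\otimes X-\mathbb E(X\otimes X))^2\|_{op}.$$

**(G) Subgaussian design.** Assume $\mathbb E\,\xi^2e^{\xi^2/c^2}\le3\sigma^2$ and that, for some $b\ge1$ and all Hermitian $A$,
$$\mathbb Ee^{\langle A,X\rangle}\le e^{b^2\|A\|_\Pi^2/2},\qquad\|A\|_\Pi\le b\|A\|_2 .$$

The noise conditions hold if $|\xi|\le c$. Section 6 shows that they also cover the unbounded noises of [K]. If $\xi\equiv0$, take $c=0$; all noise estimates are then trivial.

Constants, including those implicit in $\lesssim$, are absolute in (B) and depend only on $b$ in (G). For $t>0$ let $t_m=t+\log(2m)$, and define:

| | (B) | (G) |
|---|---|---|
| $z$ | $\sigma\nu\sqrt{t_m/n}$ | $\sigma\sqrt{(m+t)/n}$ |
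| $y$ | $cUt_m/n$ | $c\sqrt{(1+t)(m+t)}/n$ |
| $u$ | $U^2t_m/n$ | $(m+t)/n$ |
| $\varepsilon_0$ | $z+y+u+\sigma_\otimes\sqrt{t_m/n}$ | $z+y$ |
| $\beta$ | $\beta(L)$ | $\min(\beta(L),1)$ |

**Theorem.** *There are constants $C,D$ with the following property. Assume (B) or (G). Fix $t>0$, $\lambda\in(0,1]$, $S\in\mathcal S$ and $L$, and put*
$$\mathcal E=\|\hat\rho-S\|_\Pi^2+\|\hat\rho-\rho\|_\Pi^2 .$$
*With probability at least $1-e^{-t}$, both of the following hold.*

*(a) For every $\varepsilon\ge0$,*
$$\mathcal E\le(1+\lambda)\|S-\rho\|_\Pi^2+C\Big[\varepsilon\log m+\varepsilon_0+\frac u\lambda\Big].$$

*(b) If $S$ has full rank, then for every $\varepsilon\ge D\varepsilon_0$,*
$$\mathcal E+\frac\varepsilon2K(\hat\rho;S)\le(1+\lambda)\|S-\rho\|_\Pi^2+C\Big[\frac1\lambda\Big(a^2(\log S)\varepsilon^2+\sigma^2\beta^2\frac{mr+t}n+u\Big)+\kappa z+y\Big].$$

Part (b) contains the main results of [K], Theorems 5 and 8 in the arXiv numbering. Part (a) contains its Theorems 4 and 7. The headline Theorems 1–3 follow. Section 6 checks all these implications.

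### Previous work and what is new

The inequalities are due to Koltchinskii [K]. I know of no other proof in this generality. Koltchinskii and Xia [KX] later obtained leading constant one, and minimax lower bounds, for uniform sampling from an orthonormal basis; I do not reprove those results. The sharp nuclear-norm analogue [K2] uses Talagrand's inequality, contraction, and peeling in several parameters. Short proofs are known for a different estimator, which uses knowledge of $\Pi$ to avoid the random quadratic form [KLT].

From [K] we keep the first-order optimality condition, the splitting along $L$, and the matrix Bernstein estimates for bounded designs. We replace the three steps that rest on substantial theory.

| Step | In [K] | Here |
|---|---|---|
| Coercivity of the entropy | Quantum Hellinger distance and its comparison with relative entropy through measurements | Cauchy–Schwarz (Lemma 1) |
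| Noise on the low-rank part | Talagrand's and Adamczak's inequalities, then peeling | A telescoping sum in (B) (Lemma 3); a union bound in (G) |
| Subgaussian quadratic form | Mendelson's theorem, majorizing measures, Adamczak's inequality, peeling | One union bound and the variance formula for a sample mean (Lemma 4) |

Each device has a precedent. Lemma 1 uses the two-eigenbasis representation of Nussbaum and Szkoła [NS]; see Salazar [Sa] for inequalities of the same type. Lemma 3 follows Rakhlin and Sridharan's idea [RS] of deriving tail bounds from projected gradient descent. Lemma 4 is Maurey's sampling argument in the form of Oliveira's transfer principle [O], applied to a net of rank-one matrices.

The contribution is the resulting elementary proof. It also removes the $\log\log n$ terms of [K]. In case (G) it removes a factor $\log n$, the restriction $t+\log\log_2(2n)\lesssim\lambda^2n$, and the need to bound $\beta(L)$.

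## 2. Reduction to three estimates

**Lemma 1.** *Let $R,S\in\mathcal S$ have full rank. Put $\Delta=R-S$ and $K=K(R;S)$. Then*
$$\|\Delta\|_1^2\le K,\qquad\|P\Delta P\|_1\le4\kappa+K/2 .$$

*Proof.* Take spectral decompositions $R=\sum_ip_i\phi_i\phi_i^*$ and $S=\sum_js_j\psi_j\psi_j^*$. Then $\phi_i^*\Delta\psi_j=(p_i-s_j)\phi_i^*\psi_j$, and similarly for $\log R-\log S$. The logarithmic mean is at most the arithmetic mean, so
$$K=\sum_{i,j}(p_i-s_j)(\log p_i-\log s_j)|\phi_i^*\psi_j|^2\ge\sum_{i,j}\frac{2|\phi_i^*\Delta\psi_j|^2}{p_i+s_j}.$$
For Hermitian $Z$, Cauchy–Schwarz gives
$$\langle Z,\Delta\rangle^2\le K\sum_{i,j}\frac{p_i+s_j}2|\phi_i^*Z\psi_j|^2=\frac K2\operatorname{tr}\big((R+S)Z^2\big).$$
Taking $Z=\operatorname{sign}\Delta$ proves the first claim.

Now take $Z=P$ and put $x=\operatorname{tr}(PR)$. Since $\kappa=\operatorname{tr}(PS)$,
$$x-\kappa\le\sqrt{K(x+\kappa)/2}\le K/4+(x+\kappa)/2 .$$
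Thus $x\le3\kappa+K/2$. Finally, $\|P\Delta P\|_1\le x+\kappa$. ∎

The randomness enters only through
$$\Xi=\frac1n\sum_j\xi_jX_j,\qquad q(A,B)=\langle A,B\rangle_\Pi-\frac1n\sum_j\langle A,X_j\rangle\langle B,X_j\rangle .$$
Write $q(A)=q(A,A)$. Sections 4 and 5 prove the following.

**Proposition.** *With probability at least $1-4e^{-t}$, for all $R\in\mathcal S$ and $\Delta=R-S$,*
$$q(R-\rho,\Delta)\lesssim\lambda\big(\|\Delta\|_\Pi^2+\|S-\rho\|_\Pi^2\big)+\varepsilon_0\|\Delta\|_1^2+u/\lambda,\tag{1}$$
$$\langle\Xi,\Delta\rangle\lesssim z+y,\tag{2}$$
$$\langle\Xi,\Delta\rangle\lesssim\sigma\beta\sqrt{\frac{mr+t}n}\,\|\Delta\|_\Pi+z\|P\Delta P\|_1+y .\tag{3}$$

**Proof of the Theorem.** If $\varepsilon>0$, then $\hat\rho$ has full rank. Otherwise a step of size $s$ towards $I/m$ would lower the penalty by order $s\log(1/s)$, while changing the loss by $O(s)$.

Put $\Delta=\hat\rho-S$. The derivative of the objective at $\hat\rho$ in the direction $-\Delta$ is nonnegative. Since $2\langle\hat\rho-\rho,\Delta\rangle_\Pi=\mathcal E-\|S-\rho\|_\Pi^2$, this reads
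$$\mathcal E+\varepsilon\langle\log\hat\rho,\Delta\rangle\le\|S-\rho\|_\Pi^2+2q(\hat\rho-\rho,\Delta)+2\langle\Xi,\Delta\rangle .\tag{4}$$
When $\varepsilon=0$, terms with the factor $\varepsilon$ are omitted. Let $M_a$ and $M_b$ be the square brackets in (a) and (b). Below, $C_1\ge1$ is a sufficiently large constant.

For (a), since $\log\hat\rho\preceq0$, we have
$$\langle\log\hat\rho,\Delta\rangle\ge\operatorname{tr}(\hat\rho\log\hat\rho)\ge-\log m .$$
Insert (1), (2) and $\|\Delta\|_1\le2$ in (4) to get
$$\mathcal E\le\|S-\rho\|_\Pi^2+C_1\lambda(\mathcal E+\|S-\rho\|_\Pi^2)+C_1M_a .$$

For (b), write $K=K(\hat\rho;S)$. Then
$$\langle\log\hat\rho,\Delta\rangle=K+\langle\log S,\Delta\rangle\ge K-a(\log S)\|\Delta\|_\Pi .$$
Insert (1) and (3) in (4) and apply Lemma 1. Bound the terms linear in $\|\Delta\|_\Pi$ using $x\|\Delta\|_\Pi\le\lambda\mathcal E+x^2/\lambda$. As $z\le\varepsilon_0$, we get
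$$\mathcal E+\varepsilon K\le\|S-\rho\|_\Pi^2+C_1\lambda(\mathcal E+\|S-\rho\|_\Pi^2)+C_1\varepsilon_0K+C_1M_b .$$
If $D\ge2C_1$, then $C_1\varepsilon_0K\le\varepsilon K/2$.

Apply both bounds with $\lambda/(3C_1)$ in place of $\lambda$, and use $(1+\lambda/3)/(1-\lambda/3)\le1+\lambda$. This proves (a) and (b) with probability at least $1-4e^{-t}$.

Finally replace $t$ by $t+\log4$. This changes $t_m$, $m+t$, $1+t$ and $\beta^2(mr+t)$ by bounded factors; note that $\beta=0$ when $r=0$. Enlarge $C$ and $D$ accordingly. ∎

## 3. Bernstein's inequality

We use Chernoff's bound in the following form. Suppose $N\ge1$ and $\mathbb Ee^{\theta T}\le Ne^{n\theta^2v^2/2}$ for $0<\theta\le1/h$. Then, with probability at least $1-e^{-t}$,
$$T/n\le v\sqrt{2s/n}+hs/n,\qquad s=t+\log N.\tag{5}$$
This is Markov's inequality with $1/\theta=h+v\sqrt{n/(2s)}$. We also use
$$e^x\le1+x+\tfrac12x^2e^{|x|}.\tag{6}$$

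The next lemma is the standard argument of Ahlswede and Winter [AW], included for completeness.

**Lemma 2.** *Let $\bar Z$ be the average of $n$ independent copies of a centered Hermitian $k\times k$ matrix $Z$. Suppose $\|\mathbb EZ^2e^{\|Z\|_{op}/h}\|_{op}\le v^2$. With probability at least $1-e^{-t}$,*
$$\|\bar Z\|_{op}\le v\sqrt{2s/n}+hs/n,\qquad s=t+\log(2k).$$
*If $\|Z\|_{op}\le h$, one may take $v^2=e\|\mathbb EZ^2\|_{op}$.*

*Proof.* By (6), $\mathbb Ee^{\theta Z}\preceq e^{\theta^2v^2/2}I$ for $|\theta|\le1/h$. The Golden–Thompson inequality [Bh, §IX.3] states that $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$ for Hermitian $A,B$. Using it to remove one summand at a time gives $\mathbb E\operatorname{tr}e^{\theta n\bar Z}\le ke^{n\theta^2v^2/2}$. Since
$$e^{\theta n\|\bar Z\|_{op}}\le\operatorname{tr}e^{\theta n\bar Z}+\operatorname{tr}e^{-\theta n\bar Z},$$
we may apply (5) with $N=2k$. ∎

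## 4. Bounded design

**Lemma 3.** *Suppose $\mathbb E\,\xi^2e^{|\xi|/c}\le3\sigma^2$. Let $V$ be a $d$-dimensional space of continuous real functions on the support of $\Pi$, with the $L_2(\Pi)$ norm $\|\cdot\|$. Let $H>0$. With probability at least $1-e^{-t}$, every $f\in V$ with $\sup|f|\le H$ satisfies*
$$\frac1n\sum_j\xi_jf(X_j)\le7\max\Big(\sigma\|f\|\sqrt{\frac{d+t}n},\ \frac{cHt}n\Big).$$

*Proof.* Define $\delta$ by $\sigma\delta\sqrt{(d+t)/n}=cHt/n$, and consider the closed convex set
$$F=\{f\in V:\|f\|\le\delta,\ \sup|f|\le H\}.$$
It suffices to prove the bound $7cHt/n$ on $F$. The general case follows by dividing $f$ by $\max(1,\|f\|/\delta)$.

Take an orthonormal basis $(e_i)$ of $V$ and put $W_j=\sum_ie_i(X_j)e_i$. Then $\langle f,W_j\rangle=f(X_j)$ and $\mathbb E\|W_j\|^2=d$. For a step size $\gamma>0$, define
$$f_1=0,\qquad f_{j+1}=\text{the point of }F\text{ nearest to }f_j+\gamma\xi_jW_j .$$
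For $f\in F$, the nearest-point property gives
$$2\gamma\xi_j(f-f_{j+1})(X_j)\le2\langle f_{j+1}-f_j,f-f_{j+1}\rangle\le\|f-f_j\|^2-\|f-f_{j+1}\|^2 .$$
Summing over $j$ bounds the supremum by a single scalar sum:
$$\sup_{f\in F}\sum_j\xi_jf(X_j)\le\frac{\delta^2}{2\gamma}+\sum_j\xi_jf_{j+1}(X_j).\tag{7}$$

Projection onto $F$ is 1-Lipschitz, so $|f_{j+1}(X_j)-f_j(X_j)|\le\gamma|\xi_j|\|W_j\|^2$. Let $0<\theta\le1/(cH)$. Both $\theta\xi_jf_j(X_j)$ and $\theta\xi_jf_{j+1}(X_j)$ have absolute value at most $|\xi_j|/c$. The mean value theorem and (6) therefore give
$$e^{\theta\xi_jf_{j+1}(X_j)}\le1+\theta\xi_jf_j(X_j)+\xi_j^2e^{|\xi_j|/c}\Big(\tfrac12\theta^2f_j(X_j)^2+\theta\gamma\|W_j\|^2\Big).$$

Given the first $j-1$ observations, $f_j$ is fixed. The conditional mean of the right side is thus at most $\exp(3\sigma^2(\theta^2\delta^2/2+\theta\gamma d))$. By successive conditioning, (5) applies to
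$$T=\sum_j\xi_jf_{j+1}(X_j)-3n\sigma^2\gamma d,$$
with $v^2=3\sigma^2\delta^2$, $h=cH$ and $N=1$. By (7), with probability at least $1-e^{-t}$,
$$\sup_{f\in F}\frac1n\sum_j\xi_jf(X_j)\le\frac{\delta^2}{2\gamma n}+3\sigma^2\gamma d+\sigma\delta\sqrt{\frac{6t}n}+\frac{cHt}n .$$
For $\gamma=\delta/(\sigma\sqrt{n(d+t)})$, the right side is at most $(\frac12+3+\sqrt6+1)cHt/n\le7cHt/n$. ∎

**Proof of the Proposition in case (B).** We apply Lemma 2 three times and Lemma 3 once.

1. Take $Z=X\otimes X-\mathbb E(X\otimes X)$. It has size $m^2$ and $\|Z\|_{op}\le2U^2$. Hence
$$|q(\Delta)|=|\langle\Delta\otimes\Delta,\bar Z\rangle|\le\|\Delta\|_1^2\|\bar Z\|_{op}\lesssim\varepsilon_0\|\Delta\|_1^2 .$$

2. Take $Z=\langle S-\rho,X\rangle X-\mathbb E[\langle S-\rho,X\rangle X]$. Here $\|Z\|_{op}\le4U^2$ and $\|\mathbb EZ^2\|_{op}\le U^2\|S-\rho\|_\Pi^2$. Hence
$$|q(S-\rho,\Delta)|\le2\|\bar Z\|_{op}\lesssim\|S-\rho\|_\Pi\sqrt u+u\lesssim\lambda\|S-\rho\|_\Pi^2+u/\lambda .$$
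Adding step 1 gives (1).

3. Take $Z=\xi X$, with $h=cU$ and $v^2=3\sigma^2\nu^2$. This gives $\|\Xi\|_{op}\lesssim z+y$, and hence (2). Since $\|P\Delta P\|_1\le2$, it also gives
$$\langle\Xi,P\Delta P\rangle\lesssim z\|P\Delta P\|_1+y .$$

4. The functions $f(x)=\langle\Delta-P\Delta P,x\rangle$ lie in a fixed space of dimension at most $m^2-(m-r)^2\le2mr$. They satisfy $\sup|f|\le4U$ and $\|f\|\le\beta\|\Delta\|_\Pi$. By Lemma 3,
$$\langle\Xi,\Delta-P\Delta P\rangle\lesssim\sigma\beta\sqrt{(mr+t)/n}\,\|\Delta\|_\Pi+y .$$
Adding step 3 gives (3). ∎

## 5. Subgaussian design

By comparison of volumes, the unit sphere of $\mathbb R^d$ has a $\delta$-net with at most $(1+2/\delta)^d$ points. Take such a $1/4$-net $\mathcal N$ of the unit sphere of $\mathbb C^m$, and put
$$\mathcal A=\{\pm4ww^*:w\in\mathcal N\}.$$
Then $|\mathcal A|\le2\cdot81^m\le e^{6m}$, and $\|B\|_\Pi\le4b$ for $B\in\mathcal A$.

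For Hermitian $Z$, approximating an extremal eigenvector by a point of $\mathcal N$ gives $\max_{w\in\mathcal N}|w^*Zw|\ge\|Z\|_{op}/2$. Thus $\max_{B\in\mathcal A}\langle Z,B\rangle\ge2\|Z\|_{op}$. By duality,
$$\{A:\|A\|_1\le2\}\subset\operatorname{conv}\mathcal A.\tag{8}$$

**Lemma 4.** *With probability at least $1-e^{-t}$, every Hermitian $A$ with $\|A\|_1\le2$ satisfies*
$$|q(A)|\lesssim\lambda\|A\|_\Pi^2+u/\lambda .$$

*Proof.* Let $k=1+\lceil\lambda^2/u\rceil$. Then
$$ku\le\lambda^2+2u,\qquad \frac1{k-1}\le\min\Big(1,\frac u{\lambda^2}\Big).\tag{9}$$

If $\|B\|_\Pi=1$, then $\mathbb Ee^{\langle B,X\rangle^2/(4b^2)}\le\sqrt2$. To see this, apply (G) to $gB/(\sqrt2\,b)$ and average over a standard normal $g$. So the scalar case of Lemma 2 applies to $Z=\langle B,X\rangle^2-1$, with $h=8b^2$ and $v\lesssim1$.

There are at most $e^{6mk}$ averages of $k$ elements of $\mathcal A$, repetitions allowed. Take a union bound, noting that $(t+6mk)/n\le6ku$. With probability at least $1-e^{-t}$, every such average $B$ satisfies
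$$|q(B)|\le\eta\|B\|_\Pi^2,\qquad\text{where }\ \eta\lesssim\sqrt{ku}+ku\lesssim\lambda+u/\lambda .\tag{10}$$
The last step uses (9) and $2\sqrt u\le\lambda+u/\lambda$. In particular, (10) holds for the elements of $\mathcal A$ themselves.

Fix data for which (10) holds, and let $\|A\|_1\le2$. By (8), there are i.i.d. random elements $B_1,\dots,B_k$ of $\mathcal A$ with mean $A$. Let $\bar B$ be their average, and let $\mathbb E'$ denote expectation over them. Every quadratic form $\varphi$ satisfies
$$\mathbb E'\varphi(\bar B)=(1-\tfrac1k)\varphi(A)+\tfrac1k\mathbb E'\varphi(B_1).$$
Use this first for $q$ and then for $\|\cdot\|_\Pi^2$:
$$(1-\tfrac1k)|q(A)|\le\eta\,\mathbb E'\|\bar B\|_\Pi^2+\tfrac\eta k\mathbb E'\|B_1\|_\Pi^2=\eta(1-\tfrac1k)\|A\|_\Pi^2+\tfrac{2\eta}k\mathbb E'\|B_1\|_\Pi^2 .$$
By (9) and $\|A\|_\Pi\le2b$, we conclude that
$$|q(A)|\lesssim\Big(\lambda+\frac u\lambda\Big)\Big(\|A\|_\Pi^2+\min\Big(1,\frac u{\lambda^2}\Big)\Big)\lesssim\lambda\|A\|_\Pi^2+\frac u\lambda .\qquad∎$$

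**Proof of the Proposition in case (G).** Estimate (1) follows from Lemma 4, the identity
$$2q(R-\rho,\Delta)=q(R-\rho)+q(\Delta)-q(S-\rho),$$
and $\|R-\rho\|_\Pi^2\le2\|\Delta\|_\Pi^2+2\|S-\rho\|_\Pi^2$.

We turn to the noise. Since $e^x\le1+xe^x$, we have $\mathbb Ee^{\xi^2/c^2}\le e^{3\sigma^2/c^2}$. By Markov's inequality, $\sum_j\xi_j^2\le3n\sigma^2+c^2t$ with probability at least $1-e^{-t}$. On that event,
$$|\langle\Xi,\Delta\rangle|\lesssim\Big(\frac\sigma{\sqrt n}+\frac{c\sqrt t}n\Big)|\langle G,\Delta\rangle|,\qquad G=\frac{\sum_j\xi_jX_j}{(\sum_j\xi_j^2)^{1/2}},\tag{11}$$
where $G=0$ if all $\xi_j$ vanish.

Conditioning on the noise shows that $\mathbb Ee^{\langle G,A\rangle}\le e^{b^2\|A\|_\Pi^2/2}$. So, for a fixed finite set $\mathcal B$ of matrices with $\|B\|_\Pi\le4b$, a union bound gives, with probability at least $1-e^{-t}$,
$$\max_{B\in\mathcal B}\langle G,B\rangle\lesssim\sqrt{\log|\mathcal B|+t}.\tag{12}$$

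Let $V=\{A:PAP=0\}$, which has dimension at most $2mr$. Choose a maximal $\langle\cdot,\cdot\rangle_\Pi$-orthonormal family $(E_i)$ in $V$, and put $QA=\sum_i\langle A,E_i\rangle_\Pi E_i$. Both $Q$ and $I-Q$ are contractions for $\|\cdot\|_\Pi$.

For $A\in V$, maximality gives $\|A-QA\|_\Pi=0$. Hence $A-QA$ is orthogonal to the support of $\Pi$, and so to $G$. Taking $A=\Delta-P\Delta P$ gives
$$\langle G,\Delta\rangle=\langle G,Q\Delta\rangle+\langle G,(I-Q)(P\Delta P)\rangle .\tag{13}$$

Apply (12) to a $1/2$-net of the $\|\cdot\|_\Pi$-unit sphere of $\operatorname{span}(E_i)$, of size at most $5^{2mr}$. The norm of a linear functional is at most twice its maximum on this net. Hence
$$|\langle G,Q\Delta\rangle|\lesssim\beta\sqrt{mr+t}\,\|\Delta\|_\Pi .\tag{14}$$
The factor $\beta$ is justified because either $Q=0$, or $\beta(L)\ge\|E_1\|_\Pi=1$ and so $\beta=1$.

Next apply (12) to $\mathcal A\cup(I-Q)\mathcal A$. By (8), for all Hermitian $A$,
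$$|\langle G,A\rangle|+|\langle G,(I-Q)A\rangle|\lesssim\sqrt{m+t}\,\|A\|_1 .\tag{15}$$

From (13)–(15) we have the two bounds
$$|\langle G,\Delta\rangle|\lesssim\sqrt{m+t},\qquad|\langle G,\Delta\rangle|\lesssim\beta\sqrt{mr+t}\,\|\Delta\|_\Pi+\sqrt{m+t}\,\|P\Delta P\|_1 .$$
Inserting the first in (11) gives (2). Using the second for the term $\sigma/\sqrt n$ and the first for the term $c\sqrt t/n$ gives (3). We used four events, each failing with probability at most $e^{-t}$. ∎

This completes the proof of the Theorem.

## 6. Recovering the statements of [K]

Following [K], put
$$\tau_n=t+\log\log_2(2n)\ge t,\qquad t_{n,m}=(\tau_n\log n)\vee t_m,\qquad\sigma_X^2=\|\mathbb E(X-\mathbb EX)^2\|_{op}.$$

**The range of $\lambda$.** Theorems 5 and 8 of [K] are written for all $\lambda>0$, with a remainder proportional to $1/\lambda$. They must be read with $\lambda$ bounded, since $S=\rho$ and $\lambda\to\infty$ would force $\hat\rho=\rho$. Any bounded range follows from $(0,1]$ by changing $C$.

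**Unbounded noise.** Let $\alpha\in\{1,2\}$ and $M=\|\xi\|_{\psi_\alpha}$, so that $\mathbb Ee^{(|\xi|/M)^\alpha}\le2$. Then $M^2\ge1.3\sigma^2$. For $\alpha=1$ this follows from $e^x\ge1+1.3x^2$ on $x\ge0$, and for $\alpha=2$ from Jensen's inequality.

Since $x^2\le3e^{x^\alpha/2}$ for $x\ge0$, we have $\mathbb E\,\xi^2e^{(|\xi|/M)^\alpha/2}\le6M^2$. Let $p=\log(6M^2/\sigma^2)>1$. Jensen's inequality under the probability measure $\sigma^{-2}\xi^2\,d\mathbb P$ gives
$$\mathbb E\,\xi^2e^{(|\xi|/M)^\alpha/(2p)}\le\sigma^2(6M^2/\sigma^2)^{1/p}=e\sigma^2 .$$
So our noise condition holds with
$$c=M(2p)^{1/\alpha}\lesssim M\log(M/\sigma).\tag{16}$$
For Gaussian noise, $c\lesssim\sigma$.

**Theorem 5.** This theorem assumes $|\xi|\le c$ and
$$\varepsilon\ge D\Big[(\sigma\sigma_X\vee\sigma\|\mathbb EX\|_{op}\vee\sigma_\otimes)\sqrt{\frac{t_m}n}\ \vee\ (cU\vee U^2)\frac{t_m}n\Big].$$
It bounds both $\|\hat\rho-\rho\|_\Pi^2$ and $\|\hat\rho-S\|_\Pi^2+\frac\varepsilon4K(\hat\rho;S)$ by $(1+\lambda)\|S-\rho\|_\Pi^2$ plus
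$$\frac C\lambda\Big[a^2(\log S)\varepsilon^2\vee\sigma^2\beta^2(L)\frac{mr+\tau_n}n\vee\sigma(\sigma_X\vee\|\mathbb EX\|_{op})\kappa\sqrt{\frac{t_m}n}\vee cU\frac{\tau_n\vee t_m}n\vee U^2\frac{t_m}n\Big].$$
This follows term by term from (b), because $\nu\le\sigma_X+\|\mathbb EX\|_{op}$. The $\psi_1$ version, stated in the remark after Theorem 6 of [K], follows from (16) and $\sigma_X\le U$.

**Theorem 8.** Put $c_\xi=\|\xi\|_{\psi_2}\log(\|\xi\|_{\psi_2}/\sigma)$. Here the threshold for $\varepsilon$ is $D(\sigma\sqrt{mt_m/n}\vee c_\xi\sqrt m\,t_m/n)$, and the remainder is
$$\frac C\lambda\Big[a^2(\log S)\varepsilon^2\vee\sigma^2\beta^2(L)\frac{mr+\tau_n}n\vee\sigma\kappa\sqrt{\frac{mt_m}n}\vee(c_\xi\vee\sqrt m)\frac{\sqrt m\,t_{n,m}}n\Big].$$
This follows from (b), since $c\lesssim c_\xi$, $m+t\lesssim mt_m$ and $1+t\lesssim t_m$. The second inequality of that theorem is printed without the factor $\beta^2(L)$. Our $\beta=\min(\beta(L),1)$ covers both forms.

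**Theorems 4 and 7.** Their penalty terms have the form $\varepsilon(\|\log S\|_{op}\wedge\log\Gamma)$ with $\Gamma\ge m$. Such a term is at least $\varepsilon\log m$, because $S$ has an eigenvalue at most $1/m$. With the comparisons above, (a) gives Theorem 7. It gives Theorem 4 on choosing $\lambda=\min(1,\sqrt u/\|S-\rho\|_\Pi)$.

**Theorems 1–3.** These concern Gaussian noise and two designs with $\|A\|_\Pi=\|A\|_2/\Lambda$:

- Isotropic subgaussian design has $\Lambda=1$. Put $s=\sigma$.
- Uniform sampling from the Pauli basis has $\Lambda=m$, $U=\nu=m^{-1/2}$ and $\sigma_\otimes\le1/m$. Put $s=\sigma\vee m^{-1/2}$.

In both cases $\beta\le1$, and $a(W)\le\Lambda\|W+xI\|_2$ for every real $x$.

The first bounds of Theorems 1 and 3 are (a) with $S=\rho$ and $\lambda=1$. The second bound of Theorem 1 is (b) with $\lambda=1$. We may pass to the infimum over $S$ and $L$ because the right sides are deterministic: take a minimizing sequence and use continuity of probability.

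Theorem 2 and the second bound of Theorem 3 are contained in the following statement.

**Corollary.** *In these two models, let $t_m\le n$ and $\varepsilon=Ds\Lambda^{-1}\sqrt{mt_m/n}$, with $D$ sufficiently large. With probability at least $1-e^{-t}$,*
$$\|\hat\rho-\rho\|_\Pi^2\le\inf_{S\in\mathcal S}\Big[2\|S-\rho\|_\Pi^2+C_D\Big(\frac{s^2\operatorname{rank}(S)\,m\,t_m\log^2(mn)}n+u\Big)\Big].$$
*For the Pauli design the term $u$ may be dropped.*

*Proof.* The case $m=1$ is trivial, so let $m\ge2$. Since $c\lesssim\sigma$ and $t_m\le n$, we have $\varepsilon_0\lesssim\varepsilon/D$. Thus (b) applies.

Let $S$ have rank $r$ and range $L$. Put
$$\Phi=\frac{s^2rmt_m\log^2(mn)}n,\qquad S'=\Big(1-\frac1n\Big)S+\frac I{mn}.$$
The matrix $\log S'+\log(mn)I$ has rank at most $r$, and its eigenvalues lie in $[0,\log(mn)]$. Hence $a^2(\log S')\varepsilon^2\le D^2\Phi$. Also $\|PS'P\|_1\le1/n$, and by convexity
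$$\|S'-\rho\|_\Pi^2\le\|S-\rho\|_\Pi^2+\frac1{\Lambda^2n}.$$

Apply (b) to $S'$ with $\lambda=1$. The remaining terms satisfy
$$\frac1{\Lambda^2n}\lesssim u,\qquad\sigma^2\frac{mr+t}n\lesssim\Phi,\qquad\frac zn+y\lesssim\sigma\sqrt{\frac{ut_m}n}\lesssim\Phi+u .$$
For the Pauli design, $u=t_m/(mn)\lesssim\Phi$. Pass to the infimum as above. ∎

## References

[AW] R. Ahlswede and A. Winter, Strong converse for identification via quantum channels, *IEEE Trans. Inform. Theory* 48 (2002), 569–579.

[Bh] R. Bhatia, *Matrix Analysis*, Springer, 1997.

[K] V. Koltchinskii, Von Neumann entropy penalization and low-rank matrix estimation, *Ann. Statist.* 39 (2011), 2936–2973. Statements and numbering refer to arXiv:1009.2439.

[K2] V. Koltchinskii, Sharp oracle inequalities in low rank estimation, arXiv:1210.1144.

[KLT] V. Koltchinskii, K. Lounici and A. B. Tsybakov, Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion, *Ann. Statist.* 39 (2011), 2302–2329.

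[KX] V. Koltchinskii and D. Xia, Optimal estimation of low rank density matrices, *J. Mach. Learn. Res.* 16 (2015), 1757–1792.

[NS] M. Nussbaum and A. Szkoła, The Chernoff lower bound for symmetric quantum hypothesis testing, *Ann. Statist.* 37 (2009), 1040–1057.

[O] R. I. Oliveira, The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties, arXiv:1312.2903.

[RS] A. Rakhlin and K. Sridharan, On equivalence of martingale tail bounds and deterministic regret inequalities, arXiv:1510.03925.

[Sa] D. S. P. Salazar, Quantum relative entropy uncertainty relation, arXiv:2309.09990.
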